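\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{Harmonic quasi-isometric maps:\\ a short proof through the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be pinched Hadamard manifolds and let $M$ be a non compact convex cocompact quotient of $X$. Benoist and Hulin proved that every map $M\to Y$ which is locally quasi-isometric at infinity lies at bounded distance from exactly one harmonic map.

We give a short proof of this theorem. It applies to any complete source manifold with a lower Ricci bound, a lower bound for the volumes of unit balls, and a spectral gap.
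\end{abstract}

\section{Introduction}

\subsection{Statement and history}

Our purpose is to give a simple proof of the following result of Benoist and Hulin \cite[Theorem 1.1]{BH3}.

\begin{theo}\label{th main}
Let $X$, $Y$ be pinched Hadamard manifolds, and let $M=\Gamma\backslash X$ be a non compact quotient of $X$ by a torsion-free convex cocompact discrete group of isometries. If $f:M\to Y$ is quasi-isometric, or merely locally quasi-isometric at infinity, then there is exactly one harmonic map $h:M\to Y$ with $\sup_{m\in M}d(f(m),h(m))<\infty$.
\end{theo}

When $\Gamma$ is trivial and $X$, $Y$ are rank one symmetric spaces, this is the Schoen--Li--Wang conjecture. In that case uniqueness is due to Li and Wang \cite{LW}. Existence is due to Markovic and Lemm--Markovic \cite{Mar,LM} for $X=Y=\mathbb H^n$, and to Benoist and Hulin \cite{BH1} in general. Variable curvature, still with $\Gamma$ trivial, is treated in \cite{BH2}; see also Sidler--Wenger \cite{SW} and To\v si\'c \cite{To2}. The proof of Theorem \ref{th main} in \cite{BH3} builds on the interior estimate and the uniqueness argument of \cite{BH2} and on the harmonic measure bounds of \cite{BHm}. It adds new upper and lower bounds for harmonic measures on $M$.

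The closest work to ours is that of Riestenberg and Smillie \cite{RS}. They call a rough Lipschitz map \emph{stable} when it satisfies Inequality \eqref{eq intro} below, and they prove that a stable map into a proper CAT(0) space is at bounded distance from a harmonic map. They obtain uniqueness when the source is cocompact and the target is a symmetric space. This simplifies \cite{BH1}; a planar version is given by Martin and Yao \cite{MY}. To reach Theorem \ref{th main} along these lines, one still has to establish stability in the presence of variable curvature and topology, and to prove uniqueness. We give a short argument for each of these two points, and also a shortcut from stability to existence.

\subsection{Definitions and a more general statement}

A pinched Hadamard manifold is a complete simply connected manifold of dimension at least $2$ whose sectional curvatures lie in a compact interval of negative numbers. A smooth map $h$ is harmonic if $\operatorname{tr}D^2h=0$. A map $f$ is \emph{rough Lipschitz} if, for some $c\geq1$ and all $m,m'$,
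\begin{equation}\label{eq lip}
d(f(m),f(m'))\leq c\,d(m,m')+c .
\end{equation}
It is \emph{quasi-isometric} if $c$ can be chosen so that, in addition,
\begin{equation}\label{eq qi}
d(m,m')\leq c\,d(f(m),f(m'))+c .
\end{equation}

A discrete group $\Gamma$ of isometries of $X$ is \emph{convex cocompact} if it acts cocompactly on a non empty closed convex set $\widetilde K\subset X$. One takes for $\widetilde K$ the convex hull of the limit set, or a point if $\Gamma$ is trivial. A map $f:M\to Y$ is \emph{locally quasi-isometric at infinity} if it is rough Lipschitz and if every point of the boundary at infinity $\partial_\infty M$ has a neighbourhood $U$ in $M\cup\partial_\infty M$ such that $f$ is quasi-isometric on $U\cap M$. The only property of $M\cup\partial_\infty M$ that we use is that it is a compactification of $M$.

\begin{defi}
A map $f:M\to Y$ has \emph{small fibres} if there is $c\geq 1$ such that, for all $z\in Y$ and $r>0$,
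\begin{equation}\label{eq fibres}
\vol f^{-1}(B(z,r))\leq c\,e^{cr}.
\end{equation}
If $f$ is not measurable, $\vol$ denotes the outer volume.
\end{defi}

Up to a change of $c$, Conditions \eqref{eq lip} and \eqref{eq fibres} pass to any map at bounded distance from $f$. Theorem \ref{th main} is a special case of the following statement, which to our knowledge is new.

\begin{theo}\label{th general}
Let $M$ be a complete connected Riemannian manifold such that
\begin{itemize}
\item[\rm(M1)] the Ricci curvature is bounded below, and $\inf_{x\in M}\vol B(x,1)>0$;
\item[\rm(M2)] there is $\lambda>0$ with $\int|\nabla\phi|^2\geq\lambda\int\phi^2$ for all $\phi\in C_c^\infty(M)$.
\end{itemize}
Let $Y$ be a pinched Hadamard manifold. Then every rough Lipschitz map $f:M\to Y$ with small fibres is at bounded distance from exactly one harmonic map.
\end{theo}

Condition (M2) is the spectral gap. It forces $M$ to be non compact.

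\subsection{Structure of the proof}

Section \ref{sec tools} lists the classical facts we use. Section \ref{sec quotient} reduces Theorem \ref{th main} to Theorem \ref{th general}; the group $\Gamma$ plays no role afterwards.

Let $P_t$ be the heat semigroup of $M$, and write $d_z=d(z,\cdot)$. Both existence and uniqueness come from one inequality: there is a time $T$ such that
\begin{equation}\label{eq intro}
P_T(d_z\circ f)\geq d_z\circ f+1\qquad\text{for every }z\in Y .
\end{equation}
We prove it in Section \ref{sec drift} by counting volumes. The heat kernel decays exponentially in time, whereas the preimage of a tube around a geodesic of $Y$ has a volume which is at most linear in the length of the geodesic. So the heat flow soon leaves this preimage. Far from the geodesic $[f(x),z]$, moving away from $f(x)$ amounts to moving away from $z$.

In Section \ref{sec proof} we deduce Theorem \ref{th general}. For existence, we solve Dirichlet problems on bounded domains and look at a point where the solution is farthest from $f$, as in \cite{Mar,BH1}. We bound this distance by applying the maximum principle once, to the sum of two explicit subharmonic functions. Uniqueness follows from a pointwise differential inequality and Gronwall's lemma.

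The proof thus needs no estimate for harmonic measures or Green functions, no Morse lemma, no bound on the derivatives of $f$, no boundary estimate, no distinction between the core and the ends of $M$, and no limit of Riemannian manifolds. We use no result from \cite{BH1,BHm,BH2,BH3} or \cite{RS}. In particular, the case where $\Gamma$ is trivial is proved here too.

Several ideas are borrowed. Condition \eqref{eq intro}, and the use of Ptolemy's inequality to exploit it, come from \cite{RS}. Their refined gradient estimate is replaced here by Lemma \ref{lem convex}, which takes advantage of the pinching of $Y$ and is in the spirit of Anderson's convex perturbations of large spheres \cite{An}. That linear escape controls the angular motion in negative curvature is a classical principle, see Sullivan \cite{Su}. Linear progress for non-amenable Markov chains is studied by Goldsborough and Sisto \cite{GS}. To\v si\'c \cite{To1} compares the decay of the heat kernel with the volume of a neighbourhood of a convex set, for a related existence problem. The Hessian of the distance on $Y\times Y$ is the usual tool for uniqueness \cite{SY,LW}.

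\section{Classical tools}\label{sec tools}

\begin{quote}
We fix the notation and state the standard results on which the proof rests.
\end{quote}

Multiplying the metrics by constants does not affect our statements. We therefore assume that the pinched Hadamard manifolds have curvature in $[-b^2,-1]$, and that $M$ has dimension $k$ and Ricci curvature at least $-(k-1)b^2$, where $b\geq1$. For a point $z$ in any of these manifolds we set
$$\theta_z=\sqrt{1+d_z^2}\,.$$

\subsection{Distance functions}

Let $Y$ be a pinched Hadamard manifold with metric $g$. Hessian comparison and the bound $t\coth t\leq1+t$ give
\begin{equation}\label{eq hess}
D^2d_y\geq g-Dd_y\otimes Dd_y\ \text{ on }Y\smallsetminus\{y\},\qquad D^2\theta_z\leq 2b\,g\ \text{ on }Y.
\end{equation}
The Busemann function $\beta=\lim_{t\to\infty}(d_{\gamma(t)}-t)$ of a geodesic ray $\gamma$ is of class $C^2$ and satisfies \cite{HI}
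\begin{equation}\label{eq busemann}
|\nabla\beta|=1,\qquad 0\leq D^2\beta(V,V)\leq b\,|V\wedge\nabla\beta|^2 ,
\end{equation}
where $|V\wedge V'|^2=|V|^2|V'|^2-\langle V,V'\rangle^2$. The function $d$ is convex on $Y\times Y$, and the projection on a closed convex set is $1$-Lipschitz \cite[II.2]{BrH}. Any four points of $Y$ satisfy Ptolemy's inequality \cite{FLS}
\begin{equation}\label{eq ptolemy}
d(y,q)\,d(p,z)\leq d(y,z)\,d(p,q)+d(y,p)\,d(z,q).
\end{equation}

\begin{lemma}\label{lem second}
Let $p,q\in Y$ be at distance $r>0$, and let $\nu$ be the unit vector at $p$ pointing to $q$. For $V\in T_pY$ and $V'\in T_qY$,
$$D^2d\,\big((V,V'),(V,V')\big)\geq\tanh (r)\,|V\wedge\nu|^2 .$$
\end{lemma}

\begin{proof}
Let $J$ be the normal part of the Jacobi field along $[p,q]$ with end values $V,V'$. By the second variation formula, the left-hand side is at least $\int_0^r(|J'|^2+|J|^2)$. With $\tau(t)=\tanh(r-t)$ we have
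$|J'|^2+|J|^2=|J'+\tau J|^2-(\tau|J|^2)'$. Now integrate.
\end{proof}

\subsection{The heat semigroup}

Let $M$ satisfy (M1) and (M2). Let $p_t$ be its heat kernel and $P_tu(x)=\int p_t(x,m)u(m)\,dm$. We refer to \cite{Gr} for the following facts. The semigroup $P_t$ is symmetric, satisfies $P_t1=1$, and has norm at most $e^{-\lambda t}$ on $L^2(M)$. If $u\geq0$ is locally Lipschitz and $\Delta u\leq au$ weakly, then $P_tu\leq e^{at}u$.

Laplacian comparison gives
\begin{equation}\label{eq theta}
\Delta\theta_x\leq2kb\quad\text{weakly on }M .
\end{equation}
Hence $\Delta e^{s\theta_x}\leq(s^2+2kbs)\,e^{s\theta_x}$ for $s\geq0$, and so
\begin{equation}\label{eq moment}
P_t(e^{s\,d_x})(x)\leq e^{s+(s^2+2kbs)t}.
\end{equation}
By Li and Yau \cite{LY}, $p_1(x,x)\leq C(k,b)/\vol B(x,1)$, which is bounded by a constant $C_0$. Since $p_t(x,m)=\langle P_{t-1}\,p_{1/2}(x,\cdot),p_{1/2}(m,\cdot)\rangle_{L^2}$ and $\|p_{1/2}(x,\cdot)\|_2^2=p_1(x,x)$, we get
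\begin{equation}\label{eq decay}
p_t(x,m)\leq C_0\,e^{-\lambda t}\qquad\text{for }t\geq1 .
\end{equation}

Let $u$ be a continuous function with at most linear growth. By \eqref{eq moment}, $P_tu$ is well defined. It is continuous on $[0,\infty)\times M$ and solves the heat equation for $t>0$, whence
\begin{equation}\label{eq average}
\Delta\int_0^TP_tu\,dt=P_Tu-u\quad\text{weakly}.
\end{equation}
Finally, let $u$ be Lipschitz and $C^2$, and let $w$ be bounded and continuous. Dynkin's formula gives
\begin{equation}\label{eq dynkin}
\Delta u\leq w\quad\Longrightarrow\quad P_tu-u\leq\int_0^tP_sw\,ds .
\end{equation}
Indeed, the stochastic integral in It\^o's formula \cite{Hs} has mean zero because $\nabla u$ is bounded.

\subsection{Harmonic maps}

If $h$ is harmonic, $u$ is a $C^2$ function on its target and $(e_i)$ is an orthonormal frame of $M$, then
\begin{equation}\label{eq composition}
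\Delta(u\circ h)=\textstyle\sum_iD^2u\,(Dh(e_i),Dh(e_i)).
\end{equation}

\begin{fact}[Hamilton \cite{Ha}]\label{fact dirichlet}
Let $\Omega\subset M$ be a relatively compact domain with smooth boundary. Every smooth map $\partial\Omega\to Y$ extends to a smooth harmonic map $\overline\Omega\to Y$.
\end{fact}

\begin{fact}[Cheng \cite{Ch}]\label{fact cheng}
If a harmonic map $h$ sends $B(x,1)\subset M$ into a ball of radius $R$ in $Y$, then $|Dh(x)|\leq C(k,b)\,R$.
\end{fact}

\section{Convex cocompact quotients}\label{sec quotient}

\begin{quote}
Here $M=\Gamma\backslash X$ and $f$ are as in Theorem \ref{th main}. We check that Theorem \ref{th general} applies to them.
\end{quote}

\subsection{The spectral gap}

The next lemma is known, compare \cite{Ham}. We include a proof.

\begin{lemma}\label{lem gap}
The manifold $M$ satisfies {\rm(M1)} and {\rm(M2)}.
\end{lemma}

\begin{proof}
Let $K=\Gamma\backslash\widetilde K$ and let $\pi:X\to\widetilde K$ be the projection. For $x\in X$ and $\gamma\neq1$ in $\Gamma$, we have $d(x,\gamma x)\geq d(\pi x,\gamma\pi x)\geq2\min_K\inj>0$. Thus $M$ has positive injectivity radius, and (M1) follows by volume comparison.

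Let $\psi=d(\cdot,\widetilde K)$. This function is convex. Outside $\widetilde K$, its gradient $\nabla\psi(x)=-\exp_x^{-1}(\pi x)/\psi(x)$ is locally Lipschitz. Let $x\notin\widetilde K$ be a point where $\nabla\psi$ is differentiable, and let $V$ be a unit vector orthogonal to $\nabla\psi(x)$. Set $x_\pm=\exp_x(\pm tV)$, and let $x'\in\widetilde K$ be the midpoint of $[\pi x_-,\pi x_+]$. Lemma \ref{lem second}, applied along the geodesic of $X\times X$ from $(x_-,\pi x_-)$ to $(x_+,\pi x_+)$, gives as $t\to0$
\begin{align*}
\psi(x_+)+\psi(x_-)-2\psi(x)&\geq d(x_+,\pi x_+)+d(x_-,\pi x_-)-2d(x,x')\\
&\geq(\tanh\psi(x)-o(1))\,t^2 .
\end{align*}
Hence $\Delta\psi\geq\tanh\psi$ almost everywhere outside $\widetilde K$.

The vector field $Z=\tanh(\psi)\nabla\psi$, extended by $0$ on $\widetilde K$, is locally Lipschitz and descends to $M$. It satisfies $|Z|\leq1$. Almost everywhere, $\dive Z=0$ on $K$ and $\dive Z\geq(1-\tanh^2\psi)+\tanh^2\psi=1$ outside $K$. For $\phi\in C_c^\infty(M)$, an integration by parts yields
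$$\int_{M\smallsetminus K}\phi^2\leq\int_M\phi^2\dive Z\leq2\,\|\phi\|_2\,\|\nabla\phi\|_2 .$$
Let $W\supset K$ be a connected relatively compact open set with smooth boundary. Since $M$ is not compact, the open set $W\smallsetminus K$ is not empty. The Poincar\'e inequality on $W$ therefore provides a constant $C$ with
$$\int_W\phi^2\leq C\int_W|\nabla\phi|^2+C\int_{W\smallsetminus K}\phi^2 .$$
Altogether $\|\phi\|_2^2\leq C\|\nabla\phi\|_2^2+2(C+1)\|\phi\|_2\|\nabla\phi\|_2$, which implies (M2).
\end{proof}

\subsection{Preimages of balls}

\begin{lemma}\label{lem fibres}
The map $f$ has small fibres.
\end{lemma}

\begin{proof}
Cover $\partial_\infty M$ by finitely many open sets $U_i$ such that $f$ is quasi-isometric on $U_i\cap M$. What remains of $M$ is compact. So $M$ is a finite union of sets on each of which \eqref{eq qi} holds, for a large enough $c$. Each of them meets $f^{-1}(B(z,r))$ in a set of diameter at most $2cr+c$. By Bishop's inequality, the volume of a ball of $M$ is at most exponential in its radius, uniformly in its centre.
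\end{proof}

By Lemmas \ref{lem gap} and \ref{lem fibres}, Theorem \ref{th main} follows from Theorem \ref{th general}.

\section{Proof of Theorem \ref{th general}}\label{sec proof}

\begin{quote}
From now on, $M$ and $Y$ are as in Theorem \ref{th general}. We derive existence and uniqueness from the following proposition, whose proof is postponed to Section \ref{sec drift}.
\end{quote}

\begin{prop}[Drift]\label{prop drift}
Let $f:M\to Y$ be a continuous rough Lipschitz map with small fibres. There is $T\geq1$ such that, for every $z\in Y$,
$$P_T(d_z\circ f)\geq d_z\circ f+1\quad\text{on }M.$$
\end{prop}

\subsection{Existence}

We may assume that $f$ is smooth, by the usual barycentre construction \cite{Ka}. Take a locally finite smooth partition of unity $(\chi_i)$ with $\chi_i$ supported in a ball $B(m_i,1)$. Replace $f(m)$ by the point of $Y$ that minimizes $\sum_i\chi_i(m)\,d_{f(m_i)}^2$. This function has Hessian at least $2g$, so its minimum point depends smoothly on $m$. This point lies in the closed ball of radius $2c$ around $f(m)$, because that ball is convex and contains every $f(m_i)$ with $\chi_i(m)\neq0$.

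\begin{prop}[Uniform bound]\label{prop rho}
There is a constant $\bar\rho$ with the following property. Let $\Omega\subset M$ be open and relatively compact. Let $h:\overline\Omega\to Y$ be continuous, harmonic on $\Omega$ and equal to $f$ on $\partial\Omega$. Then $d(f,h)\leq\bar\rho$ on $\overline\Omega$.
\end{prop}

\begin{proof}[Proof of existence in Theorem \ref{th general}]
Exhaust $M$ by relatively compact domains $\Omega_n$ with smooth boundary. Fact \ref{fact dirichlet} gives harmonic maps $h_n:\overline\Omega_n\to Y$ equal to $f$ on $\partial\Omega_n$. By Proposition \ref{prop rho} and Fact \ref{fact cheng}, the $h_n$ and their differentials are locally uniformly bounded. By interior elliptic estimates, a subsequence converges in $C^2_{\rm loc}$. The limit $h$ is harmonic, and $d(f,h)\leq\bar\rho$ on $M$.
\end{proof}

\subsection{The uniform bound}

We need a convex function on $Y$ which grows with the distance to a point $y$, but penalizes the distance to another point $z$.

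\begin{lemma}\label{lem convex}
Let $y,z\in Y$, $0<\eps\leq1$ and $\delta=\eps/(6b)$. Set $v=d_y-\delta\,\theta_z$. For every harmonic map $h$ with values in $Y$, the function $e^{\eps\,v\circ h}$ is subharmonic.
\end{lemma}

\begin{proof}
Let $V$ be a unit vector at a point other than $y$, and let $t=Dd_y(V)\in[-1,1]$. Since $|Dv(V)-t|\leq\delta$, we have $Dv(V)^2\geq t^2/2-\delta^2$. By \eqref{eq hess},
$$D^2v(V,V)+\eps\,Dv(V)^2\geq1-t^2-2b\delta+\tfrac\eps2t^2-\eps\delta^2\geq\tfrac\eps2-3b\delta=0 .$$
So $e^{\eps v}$ has non negative Hessian outside $y$, and $e^{\eps\,v\circ h}$ is subharmonic where $h\neq y$, by \eqref{eq composition}. Hence $\max(e^{\eps\,v\circ h},e^{\eps v(y)}+s)$ is subharmonic everywhere for $s>0$. Since $v$ is minimal at $y$, we conclude by letting $s\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop rho}]
Let $T$ be given by Proposition \ref{prop drift}. By \eqref{eq lip} and \eqref{eq moment}, there is $A>0$ such that $|P_t(d_z\circ f)-d_z\circ f|\leq A$ on $M$ for all $z\in Y$ and $t\leq T$. Set
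$$\eta=\frac1{2kbT},\quad\ell=\frac{2A+4}\eta,\quad L=c\,\ell+c,\quad\eps=\frac1{4L^2},\quad\delta=\frac\eps{6b},\quad\bar\rho=L+\frac L\delta .$$
Note that $\eta\leq1$, $L\geq2A+4$, $\delta(L+1)\leq1$ and $\bar\rho\geq2L$.

Suppose that the maximum $\rho$ of $d(f,h)$ exceeds $\bar\rho$. It is reached at a point $x\in\Omega$. Put
$$y=f(x),\qquad z=h(x),\qquad\varphi=d_z\circ f-\rho,\qquad W=\Omega\cap B(x,\ell).$$
Then $\varphi(x)=0$, and $|\varphi|\leq d_y\circ f\leq L$ on $\overline W$.

\medskip
\emph{Two subharmonic functions.} The first one is built from $f$:
$$\Phi=\frac1T\int_0^TP_t\varphi\,dt-\eta\,\theta_x .$$
By \eqref{eq average}, Proposition \ref{prop drift} and \eqref{eq theta}, we have $\Delta\Phi\geq1/T-2kb\eta=0$. By the choice of $A$,
\begin{equation}\label{eq Phi}
\Phi(x)\geq-A-1\qquad\text{and}\qquad\Phi\leq\varphi+A-\eta\,d_x .
\end{equation}
The second one is built from $h$ and the function $v$ of Lemma \ref{lem convex}:
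$$\Psi=E\big(v\circ h-v(z)\big),\qquad\text{where }E(t)=(e^{\eps t}-1)/\eps .$$
It is subharmonic on $\Omega$ and vanishes at $x$. Here $v(z)=\rho-\delta$. The function $E$ is increasing, and $E(t)\leq t+\eps t^2\leq t+1$ when $|t|\leq2L$.

We have $(\Phi+\Psi)(x)\geq-A-1$. We will contradict the maximum principle by showing that $\Phi+\Psi\leq-A-2$ on $\partial W$.

\medskip
\emph{Boundary values.} Let $m\in\partial W$. Write $p=f(m)$, $q=h(m)$ and $\varphi=\varphi(m)$. We have $d(y,z)=\rho$, $d(y,p)\leq L$ and $d(p,z)=\rho+\varphi\geq L/\delta$. Dividing Ptolemy's inequality \eqref{eq ptolemy} by $d(p,z)$ gives
\begin{equation}\label{eq vq}
v(q)\leq d(y,q)-\delta\,d(z,q)\leq\frac{\rho\,d(p,q)}{\rho+\varphi}.
\end{equation}

Assume first that $d(x,m)=\ell$. Since $d(p,q)\leq\rho$, we get
$$v(q)\leq\frac{\rho^2}{\rho+\varphi}=\rho-\varphi+\frac{\varphi^2}{\rho+\varphi}\leq\rho-\varphi+\delta L .$$
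Thus $\Psi(m)\leq E(1-\varphi)\leq2-\varphi$. With \eqref{eq Phi}, this gives $(\Phi+\Psi)(m)\leq A+2-\eta\ell=-A-2$.

Otherwise $m\in\partial\Omega$, so that $p=q$ and \eqref{eq vq} reads $v(q)\leq0$. Thus $\Psi(m)\leq E(1-2L)\leq2-2L$. With \eqref{eq Phi}, this gives $(\Phi+\Psi)(m)\leq A+2-L\leq-A-2$.
\end{proof}

\subsection{Uniqueness}

Let $h_0,h_1$ be harmonic maps at bounded distance from $f$. They are rough Lipschitz and have small fibres. By Fact \ref{fact cheng}, the Hilbert--Schmidt norms of their differentials are bounded by a constant $\kappa$. Let $r(m)=d(h_0(m),h_1(m))$, and suppose that $\sigma=\sup r$ is positive.

For a Busemann function $\beta$ on $Y$, set
$$u_0=\beta\circ h_0,\qquad u_1=\beta\circ h_1,\qquad\omega=\sigma-(u_1-u_0).$$
Since $|u_1-u_0|\leq r$, we have $0\leq\sigma-r\leq\omega\leq2\sigma$. The functions $u_0$, $u_1$ and $r^2$ are $C^2$ and Lipschitz. They are subharmonic by \eqref{eq composition}.

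\begin{lemma}\label{lem pointwise}
There is $C>0$, independent of $\beta$, such that
$\Delta u_0\leq C\,(\Delta (r^2)+\omega)$ on $M$.
\end{lemma}

\begin{proof}
We work at a point $m$ and set $V_i=Dh_0(e_i)$. If $r\leq\sigma/2$, then $\omega\geq\sigma/2$ while $\Delta u_0\leq b\kappa^2$, and we are done.

Assume that $r>\sigma/2$. Let $\gamma:[0,r]\to Y$ be the geodesic from $h_0(m)$ to $h_1(m)$. Let $\nu=\gamma'(0)$ and $\nu'=\nabla\beta(h_0(m))$. By \eqref{eq composition} and \eqref{eq busemann},
$$\Delta u_0\leq b\sum_i|V_i\wedge\nu'|^2\leq2b\sum_i|V_i\wedge\nu|^2+2b\kappa^2\,|\nu-\nu'|^2 .$$
The first term is controlled by $\Delta(r^2)$. Indeed, \eqref{eq composition} for the harmonic map $(h_0,h_1)$ and Lemma \ref{lem second} give
$$\Delta(r^2)\geq2r\tanh(r)\sum_i|V_i\wedge\nu|^2\geq\sigma\tanh(\sigma/2)\sum_i|V_i\wedge\nu|^2 .$$
The second term is controlled by $\omega$. Indeed, the function $j=1-(\beta\circ\gamma)'$ is non negative, with $j(0)=\frac12|\nu-\nu'|^2$. By \eqref{eq busemann} it satisfies $j'\geq-b\,j(2-j)\geq-2b\,j$. Therefore
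\[
\omega\geq r-(u_1-u_0)=\int_0^rj(t)\,dt\geq\frac\sigma4\,e^{-2b\sigma}\,|\nu-\nu'|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{th general}]
Apply Proposition \ref{prop drift} to $h_1$, and let $z$ go to infinity along a ray. By dominated convergence, $P_Tu_1\geq u_1+1$, with $T$ independent of $\beta$.

The function $w=\omega+C(\sigma^2-r^2)$ is bounded, and $w\geq\omega\geq0$. By Lemma \ref{lem pointwise},
$$\Delta(w+u_1)=\Delta u_0-C\Delta(r^2)\leq C\,w .$$
Fix $x\in M$ and let $F(t)=P_tw(x)+\big(P_tu_1(x)-u_1(x)\big)$. Both terms are non negative, the second one by \eqref{eq dynkin} applied to $-u_1$. Applying \eqref{eq dynkin} to $w+u_1$, we obtain
$$F(t)\leq w(x)+C\int_0^tP_sw(x)\,ds\leq w(x)+C\int_0^tF(s)\,ds .$$
Gronwall's lemma gives $1\leq F(T)\leq e^{CT}w(x)$.

This holds for all $x$ and all $\beta$. Given $x$ with $r(x)>0$, take for $\beta$ the Busemann function of the ray from $h_1(x)$ through $h_0(x)$. Then $u_1(x)-u_0(x)=r(x)$, so that
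$$e^{-CT}\leq\sigma-r(x)+C\,(\sigma^2-r(x)^2).$$
This is absurd when $r(x)$ is close to its supremum $\sigma$. Hence $h_0=h_1$.
\end{proof}

\section{The drift estimate}\label{sec drift}

\begin{quote}
It remains to prove Proposition \ref{prop drift}. This section relies only on Section \ref{sec tools}.
\end{quote}

\subsection{Two Gromov products}

Given $y,z\in Y$, consider the following non negative $1$-Lipschitz functions on $Y$:
$$G=\tfrac12\big(d_y-d_z+d(y,z)\big),\qquad H=\tfrac12\big(d_y+d_z-d(y,z)\big).$$
Roughly, $G$ measures the progress along the segment $[y,z]$, and $H$ the distance to this segment. We have
\begin{equation}\label{eq HG}
G(y)=0\qquad\text{and}\qquad d_z-d_z(y)=H-G .
\end{equation}

\begin{lemma}\label{lem GH}
For all $q,q'\in Y$:

{\rm(a)} $d(q,[y,z])\leq H(q)+\log4$;

{\rm(b)} $G(q')-G(q)\leq e^{d(q,q')}\,e^{-H(q)}$.
\end{lemma}

\begin{proof}
(a) Let $\bar q$ be the projection of $q$ on $[y,z]$. Comparison with the hyperbolic plane gives $\cosh d(q,y)\geq\cosh d(q,\bar q)\cosh d(\bar q,y)$, hence $d(q,y)\geq d(q,\bar q)+d(\bar q,y)-\log4$. Add this to the same inequality for $z$.

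(b) At a point other than $y$ and $z$, we have $|\nabla G|=\sin(\vartheta/2)$, where $\vartheta$ is the angle under which $[y,z]$ is seen from this point. Comparison and the hyperbolic law of cosines give
$$\sin^2(\vartheta/2)\leq\frac{\sinh(d_y-H)\,\sinh(d_z-H)}{\sinh d_y\,\sinh d_z}\leq e^{-2H}.$$
So $|\nabla G|\leq e^{t-H(q)}$ at distance $t$ from $q$. Integrate along $[q,q']$.
\end{proof}

\subsection{Proof of Proposition \ref{prop drift}}

Let $f$ be continuous and satisfy \eqref{eq lip} and \eqref{eq fibres}. Fix $x\in M$ and $z\in Y$. Let $G$ and $H$ be the functions associated with $y=f(x)$ and $z$.

\begin{lemma}\label{lem tube}
There is a summable sequence $(a_n)_{n\geq0}$ of positive numbers, independent of $x$ and $z$, such that $P_n(e^{-H\circ f})(x)\leq a_n$.
\end{lemma}

\begin{proof}
Take $a_0=1$. Let $n\geq1$, $\alpha=\lambda/(2c)$ and
$$S=\{m\in M\ |\ d(x,m)\leq n^2\ \text{ and }\ H(f(m))\leq\alpha n\}.$$
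For $m\in S$, the projection of $f(m)$ on $[y,z]$ is within $cn^2+c$ of $y$. It is also within $\alpha n+\log4$ of $f(m)$, by Lemma \ref{lem GH}(a). So $f(S)$ is covered by at most $3cn^2$ balls of radius $\alpha n+3$, centred at points of $[y,z]$ at integer distance from $y$. By \eqref{eq fibres} and \eqref{eq decay},
$$\int_Sp_n(x,m)\,dm\leq C_0e^{-\lambda n}\cdot3cn^2\cdot c\,e^{c(\alpha n+3)}=C_1\,n^2e^{-\lambda n/2},$$
where $C_1=3c^2e^{3c}C_0$. Outside $S$, either $e^{-H\circ f}\leq e^{-\alpha n}$ or $d_x>n^2$. By \eqref{eq moment} with $s=1$, the set $\{d_x>n^2\}$ has mass at most $e^{1+(1+2kb)n-n^2}$ for the measure $p_n(x,m)\,dm$. Since $e^{-H}\leq1$, we may take
\[
a_n=C_1\,n^2e^{-\lambda n/2}+e^{-\alpha n}+e^{1+(1+2kb)n-n^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop drift}]
By Jensen's inequality and Lemma \ref{lem tube},
$$P_n(H\circ f)(x)\geq-\log a_n .$$
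By Lemma \ref{lem GH}(b), \eqref{eq lip} and \eqref{eq moment}, we have at every point $m\in M$
$$P_1(G\circ f)(m)-G(f(m))\leq e^{-H(f(m))}\,P_1(e^{c\,d_m+c})(m)\leq C_2\,e^{-H(f(m))},$$
where $C_2$ depends only on $c$, $k$ and $b$. Apply $P_i$ to this inequality, evaluate at $x$, and sum over $0\leq i<n$. Since $G(f(x))=0$, we get
$$P_n(G\circ f)(x)\leq C_2\sum_{i\geq0}a_i .$$
With \eqref{eq HG}, these two estimates give
$$P_n(d_z\circ f)(x)-d_z(f(x))\geq-\log a_n-C_2\sum_{i\geq0}a_i .$$
The right-hand side depends neither on $x$ nor on $z$, and tends to infinity with $n$. Any large integer $T$ is therefore suitable.
\end{proof}

This completes the proof of Theorems \ref{th general} and \ref{th main}.

\end{document}
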